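\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\begin{document}
\title[Fixed point free functions without Baker domains]{A short proof that fixed point free entire functions need not have Baker domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 54E52}
\begin{abstract}
Answering a question of Buff, Bergweiler constructed an entire function without fixed points and without invariant Baker domains. We give a short proof that such functions exist, using only Baire's theorem and one interpolating polynomial.
\end{abstract}
\maketitle

\section{Introduction and result}
For an entire function $f$ with iterates $f^n$, let
\[
I(f)=\{z\in\C\colon f^n(z)\to\infty\ \text{as}\ n\to\infty\}
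\]
be the escaping set. An \emph{invariant Baker domain} is a component $U$ of the Fatou set with $f(U)\subset U\subset I(f)$; see~\cite[\S 4.7]{Ber93}. For Newton maps, such domains are often, but not always, associated with the asymptotic value $0$ of the function whose zeros are sought~\cite{BDL,BR}. The Newton map of a function without zeros has no fixed points, and in this context Buff asked whether an entire function can lack both fixed points and invariant Baker domains.

Bergweiler found first a meromorphic example~\cite{Ber10} and then an entire one~\cite{Ber15}. We reprove the latter result in a somewhat stronger form.

\begin{thm}
There is a transcendental entire function $f$ without fixed points such that $I(f)$ has empty interior. In particular, $f$ has no invariant Baker domains.
\end{thm}

The entire functions without fixed points are precisely the functions
\[
f_h(z)=z+e^{h(z)}
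\]
with $h$ entire. In~\cite{Ber15}, $h$ is an explicit infinite product. The proof there combines asymptotic estimates for $h$ on two sequences of circles, Baker's theorem that Baker domains of entire functions are simply connected, and estimates of the hyperbolic metric. Our proof needs none of these, because it deals with single orbits instead of domains. An escaping orbit can be sent back to $0$ by an arbitrarily small change of~$h$. It follows that for generic $h$ no point of $\Q+i\Q$ escapes.

The method of redirecting an orbit by interpolation and then applying Baire's theorem comes from the work on holomorphic closing lemmas by Forn\ae ss and Sibony~\cite{FS} and by Arosio and L\'arusson~\cite{AL}. Closest to our argument are the proofs of~\cite[Theorems~2 and~3]{AL}, where one also finds the device of discarding the boundaries of countably many open sets. By~\cite[Theorem~1(b)]{AL}, a generic entire function has no Baker domains. This does not answer Buff's question, since a generic entire function has infinitely many fixed points. Our observation is that the method can be applied to the exponent $h$, and that a single formula then provides the perturbation. No result of the papers mentioned is used in the proof.

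\section{Preliminaries}
\subsection{The space of entire functions}\label{space}
Let $H$ be the space of entire functions with the topology of locally uniform convergence. This topology is given by a complete metric. Thus, by Baire's theorem, $H$ is not a countable union of closed sets with empty interior. Recall that the boundary of an open set is closed and has empty interior.

The map $(h,z)\mapsto f_h(z)$ is continuous on $H\times\C$. By induction on $n$, the map $h\mapsto f_h^n(a)$ is therefore continuous on $H$ for all $a\in\C$ and $n\in\N$.

\subsection{Redirecting an escaping orbit}
\begin{lemma}
Let $h\in H$, $a\in I(f_h)$ and $N\in\N$. Then every neighborhood of $h$ contains a function $g$ such that $f_g^{n+1}(a)=0$ for some $n\geq N$.
\end{lemma}
\begin{proof}
Given $R,\varepsilon>0$, we have to find such a $g$ with $|g(z)-h(z)|<\varepsilon$ for $|z|\leq R$. Put $z_j=f_h^j(a)$ for $j\geq0$. These points are pairwise distinct, since otherwise the orbit of $a$ would be finite. Fix $n\geq N$ with $|z_n|>R$, choose $w\in\C$ with $e^w=-z_n$, and put
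\[
g(z)=h(z)+\bigl(w-h(z_n)\bigr)\left(\frac{z}{z_n}\right)^{m}\;\prod_{j=0}^{n-1}\frac{z-z_j}{z_n-z_j}.
\]
Since $|z_n|>R$, we have $|g(z)-h(z)|<\varepsilon$ for $|z|\leq R$ if $m\in\N$ is large enough. Moreover, $g(z_j)=h(z_j)$ for $0\leq j<n$, and $g(z_n)=w$. Hence $f_g(z_j)=z_{j+1}$ for $0\leq j<n$, and
\[
f_g^{n+1}(a)=f_g(z_n)=z_n+e^w=0.\qedhere
\]
\end{proof}

\section{Proof of the theorem}
For $a\in\Q+i\Q$ and $N\in\N$, the set
\[
G_{a,N}=\{g\in H\colon |f_g^n(a)|<1\ \text{for some}\ n\geq N\}
\]
is open by Section~\ref{space}. By Baire's theorem, there is a function $h\in H$ which lies on none of the countably many boundaries $\partial G_{a,N}$.

Suppose that $I(f_h)$ contains a point $a\in\Q+i\Q$. Then $h\notin G_{a,N}$ for some $N$, while the lemma shows that $h\in\overline{G_{a,N}}$. Thus $h\in\partial G_{a,N}$, a contradiction.

Hence $I(f_h)$ does not meet $\Q+i\Q$ and so has empty interior. The function $f_h$ has no fixed points since $e^h$ has no zeros. Finally, $h$ is not constant, as otherwise $f_h$ would be a nontrivial translation and $I(f_h)=\C$. Thus $f_h$ is transcendental.\qed

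\begin{rem}
The proof shows that $f=f_h$ satisfies the conclusion for all $h$ in a dense $G_\delta$ subset of~$H$. These functions have no escaping wandering domains and no Baker domains of any period~$p$. Indeed, $f^{pn}(z)\to\infty$ implies that $z\in I(f)$, because $f$ maps bounded sets to bounded sets.
\end{rem}

\begin{rem}
Unlike~\cite{Ber15}, the above proof gives no formula for~$h$. If an explicit function without fixed points and invariant Baker domains is wanted, one can shorten the argument of~\cite{Ber15} by considering the derivative. This is independent of the proof above and goes as follows. For $k\geq1$ define recursively
\[
r_k=2^k,\qquad M_k=2+\sum_{j=1}^{k-1}r_k^{n_j},\qquad n_k=M_k+r_k^2\,3^{M_k},
\]
and let $f=f_h$, where $h$ is the entire function $h(z)=\sum_{k=1}^\infty(z/r_k)^{n_k}$. Since $38=n_1<n_2<\cdots$, we have
\[
\sum_{j\neq k}n_j\left(\frac{r_k}{r_j}\right)^{n_j}
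\leq\sum_{j<k}r_k^{n_j}+\sum_{j>k}n_j2^{-n_j}\leq M_k-1.
\]
For $|z|=r_k$ this gives $|h(z)|\leq M_k$ and $|zh'(z)|\geq n_k-M_k$, so that
\begin{equation}\label{large}
|f'(z)-1|=\bigl|h'(z)e^{h(z)}\bigr|\geq r_k\quad\text{for}\ |z|=r_k.
\end{equation}

Assume that $U$ is an invariant Baker domain of~$f$. Unbounded Fatou components of transcendental entire functions are simply connected~\cite{Bak}, and $U\neq\C$ since the Julia set is not empty. Let $\lambda$ and $\rho$ be the hyperbolic density and distance in $U$, with curvature~$-1$. Koebe's distortion theorem, applied to a Riemann map sending $0$ to $z$, yields $\lambda(z)\leq e^{2\rho(z,w)}\lambda(w)$ for $z,w\in U$. As in~\cite{Ber15}, let $\gamma$ be the union of the forward images of a path in $U$ which joins some point to its image. By the Schwarz--Pick lemma, $\rho(z,f(z))$ is bounded on $\gamma$ by a constant $K$, and
\[
|f'(z)|\leq\frac{\lambda(z)}{\lambda(f(z))}\leq e^{2K}\quad\text{for}\ z\in\gamma.
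\]
As $\gamma$ is connected and unbounded, this contradicts~\eqref{large}.
\end{rem}

\begin{thebibliography}{9}
\bibitem{AL}
L.~Arosio and F.~L\'arusson, \emph{Dynamics of generic endomorphisms of Oka--Stein manifolds}, Math. Z. \textbf{300} (2022), 2467--2484. Theorem numbers refer to arXiv:2102.02195.

\bibitem{Bak}
I.~N. Baker, \emph{The domains of normality of an entire function}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 277--283.

\bibitem{Ber93}
W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 151--188.

\bibitem{Ber10}
W.~Bergweiler, \emph{Newton's method and Baker domains}, J. Difference Equ. Appl. \textbf{16} (2010), 427--432.

\bibitem{Ber15}
W.~Bergweiler, \emph{An entire function with no fixed points and no invariant Baker domains}, Proc. Amer. Math. Soc. \textbf{143} (2015), 197--202; arXiv:1210.5127.

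\bibitem{BDL}
W.~Bergweiler, D.~Drasin and J.~K. Langley, \emph{Baker domains for Newton's method}, Ann. Inst. Fourier (Grenoble) \textbf{57} (2007), 803--814.

\bibitem{BR}
X.~Buff and J.~R\"uckert, \emph{Virtual immediate basins of Newton maps and asymptotic values}, Int. Math. Res. Not. (2006), Art. ID 65498.

\bibitem{FS}
J.~E. Forn\ae ss and N.~Sibony, \emph{The closing lemma for holomorphic maps}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 821--837.
\end{thebibliography}
\end{document}
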